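\documentclass[11pt]{article}

\usepackage{latexsym,amsmath,amssymb}

\def\reals{{\mathbb R}}
\def\D{{\cal D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Distinct distances from three points by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider $n$ points in the plane and their distances to the three vertices of
a nondegenerate triangle. Sharir and Solymosi~\cite{SS} proved that these
distances take $\Omega(n^{6/11})$ different values. We give a short elementary
proof, which even yields $\Omega(n^{5/9})$. It needs no theorem of
Szemer\'edi--Trotter type, no crossing lemma, and no algebraic geometry.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Erd\H os, Lov\'asz, and Vesztergombi~\cite{ELV} asked how small the number
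$\kappa$ of distinct distances from three points $p_1,p_2,p_3$ to $n$ further
points of the plane can be. One always has $\kappa=\Omega(\sqrt n)$, and this
order is attained for suitable collinear triples~\cite{El,ESz}. For noncollinear
triples, Elekes and Szab\'o~\cite{ESz} obtained an exponent slightly above
$1/2$, and Sharir and Solymosi~\cite{SS} proved that $\kappa=\Omega(n^{6/11})$.
The latter bound also follows from the general theorem of Raz, Sharir, and
de Zeeuw~\cite{RSZ} on polynomials vanishing on Cartesian products
(see~\cite{dZ}). Building on~\cite{RSZ}, Solymosi and Zahl~\cite{SZ} reached
$\Omega(n^{7/12})$, the best bound that we know of. Makhul~\cite{Ma} has recently
derived a higher-dimensional version of the result of~\cite{ESz} from another
general theorem of this kind.

All these proofs depend on an incidence bound of Szemer\'edi--Trotter type.
We show that $\kappa=\Omega(n^{5/9})$, which implies the theorem of~\cite{SS}
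because $5/9>6/11$, using little more than the Cauchy--Schwarz inequality and
the bound on the number of roots of a polynomial in one variable.

\paragraph{The general scheme.}
We start from the reduction of~\cite{SS}, which goes back to Sharir, Sheffer,
and Solymosi~\cite{SSS}. Two of the given points that are equidistant from $p_3$
produce an incidence between a curve, which records their two distances from
$p_1$, and a point, which records their two distances from $p_2$. In~\cite{SS}
one then bounds the number of curves that share an irreducible component, does
the same in a dual plane, and adapts Sz\'ekely's crossing-lemma
argument~\cite{Sz} to overlapping curves. Two changes make these steps
unnecessary.

First, we discard the pairs that are also equidistant from $p_1$, and we record
two squared distances by their difference and their sum. In these coordinates
the equation of a curve is quadratic in one of the variables, and the parameters
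of the curve can be read off from the mean of the two roots. A few lines then
show that \emph{any} two of the curves have $O(1)$ common points.

Second, we keep only pairs whose distances from $p_1$, and likewise from $p_2$,
lie in a common block of $s$ consecutive distances. This is the proximity idea
of Solymosi and Zahl~\cite{SZ}; we implement it by cutting into blocks, much as
Solymosi and de Zeeuw~\cite{SdZ} partition a Cartesian product. In~\cite{SZ}
proximity is combined with a Szemer\'edi--Trotter bound. Our observation is that
it also allows one to do without that bound. Only $\kappa s$ points and curves
remain, and the double counting of K\H ov\'ari, S\'os, and Tur\'an~\cite{KST},
which gives only $\kappa=\Omega(\sqrt n)$ in the setting of~\cite{SS}, now gives
$n=O(\kappa^2/s+(\kappa s)^{3/2})$. For $s\approx\kappa^{1/5}$ this is
$O(\kappa^{9/5})$.

The next section contains the whole proof and relies on none of the cited works.
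The last section explains how to recover the exponent $7/12$ as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Distances from three noncollinear points} \label{sec:main}

Fix noncollinear points $p_1,p_2,p_3$ and a set $P$ of $n\ge1$ further points.
After a similarity transformation we have $p_1=(0,0)$, $p_2=(1,0)$, and
$p_3=(a,b)$ with $b\ne0$. For two points $q,q'$, write
$$
X=|q-p_1|^2,\qquad X'=|q'-p_1|^2,\qquad Y=|q-p_2|^2,\qquad Y'=|q'-p_2|^2,
$$
and put
\begin{equation}\label{coords}
(u,A)=\left(\frac{X-X'}4,\ \frac{X+X'}2\right),\qquad
(v,B)=\left(\frac{Y-Y'}4,\ \frac{Y+Y'}2\right).
\end{equation}
Suppose that $|q-p_3|=|q'-p_3|$ and $u\ne0$. Our first task is to find the
relation between $(u,A)$ and $(v,B)$.

Write $q=m+d$ and $q'=m-d$, where $d=(x,y)$ and $m=(z,w)$. For every point $p$,
$$
|q-p|^2-|q'-p|^2=4(m-p)\cdot d,\qquad
|q-p|^2+|q'-p|^2=2|m-p|^2+2|d|^2 .
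$$
Taking $p=p_1,p_2,p_3$ in turn, we get
\begin{equation}\label{basic}
u=m\cdot d,\quad A=|m|^2+|d|^2;\qquad
v=u-x,\quad B=A+1-2z;\qquad ax+by=u .
\end{equation}
In particular, $d$ and its squared length $r$ are determined by $u$ and $v$:
\begin{equation}\label{xyr}
x=u-v,\qquad y=\frac{u-ax}{b},\qquad r=x^2+y^2 .
\end{equation}
For fixed $u\ne0$ we regard $x,y,r$ as polynomials in $v$, of degrees at most
$1,1,2$. Since $ax+by=u\ne0$, we have $r>0$ for every real $v$.
It remains to eliminate $m$. From $u=xz+yw$ we obtain
$$
(rz-ux)^2=y^2(yz-xw)^2=y^2\left(|m|^2|d|^2-(m\cdot d)^2\right)
=y^2\left(r(A-r)-u^2\right).
$$
Multiplying by $4/r^2$ and substituting $2z=A+1-B$ gives
\begin{equation}\label{curve}
\bigl(B-f(v)\bigr)^2+g(v)=0,
\end{equation}
where
$$
f(v)=A+1-\frac{2ux}{r},\qquad
g(v)=\frac{4y^2\left(r(r-A)+u^2\right)}{r^2}.
$$

For arbitrary real numbers $u\ne0$ and $A$, let $\gamma_{u,A}$ be the set of all
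$(v,B)\in\reals^2$ that satisfy (\ref{curve}), with $x,y,r$ given by
(\ref{xyr}). We call these sets \emph{curves}, and we regard curves with
different parameters as different.

\begin{proposition}\label{forty}
Two different curves have at most $40$ common points.
\end{proposition}

\noindent{\bf Proof.}
Since $r\ge x^2=(u-v)^2$, we have $g(v)\ge0$ for all large $v$, and
$f(v)\to A+1$ as $v\to\infty$. Moreover, $f(v)$ equals this limit precisely
when $v=u$. Hence the function $f$ determines both $A$ and $u$.

Now take two different curves, with functions $r_i,f_i,g_i$ for $i=1,2$. By what
we have just seen, $h=f_1-f_2$ is a nonzero rational function, so $h(v)\ne0$ for
all large $v$. At a common point $(v,B)$, put $t_i=B-f_i(v)$. Then $h=t_2-t_1$
and $g_i=-t_i^2$, so $h^2+g_1+g_2=-2t_1t_2$. Thus $v$ is a zero of
$$
R=(h^2+g_1+g_2)^2-4g_1g_2=h^4+2h^2(g_1+g_2)+(g_1-g_2)^2 ,
$$
the classical resultant of the two quadratics. The last expression is positive
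for all large $v$, so $R$ does not vanish identically. As $r_if_i$ and
$r_i^2g_i$ are polynomials of degrees at most $2$ and $6$, each of $h^2,g_1,g_2$
becomes a polynomial of degree at most $10$ when multiplied by $(r_1r_2)^2$.
Therefore $(r_1r_2)^4R$ is a nonzero polynomial of degree at most $20$. This
leaves at most $20$ values of $v$, and (\ref{curve}) allows at most two values
of $B$ for each.
$\Box$

\medskip

We turn to the counting. Let $\D=\{|q-p_i|^2 \mid q\in P,\ i=1,2,3\}$ and
$\kappa=|\D|$, and fix an integer $s$ with $1\le s\le\kappa$. Split $\D$ into
$\lceil\kappa/s\rceil$ \emph{blocks} of at most $s$ consecutive elements.
Choose a number $t$ strictly between each two successive blocks, and draw the
circles of radius $\sqrt t$ about $p_1$ and about $p_2$. This gives fewer than
$2\kappa/s$ \emph{separating circles}, none of which contains a point of $P$.

The set $P$ is covered by at most $\kappa$ circles centered at $p_3$. Each of
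them meets each separating circle at most twice, and so is cut into at most
$4\kappa/s$ \emph{arcs} (an uncut circle counts as one arc). Let $Q$ be the
number of ordered pairs $(q,q')$ of points of $P$ that lie on a common arc and
have $X\ne X'$. At most two points of an arc are at any given distance from
$p_1$. So if an arc contains three or more points of $P$, each of them is the
first member of such a pair. There are at most $4\kappa^2/s$ arcs in all, and
hence
\begin{equation}\label{lower}
Q\ge n-\frac{8\kappa^2}{s}.
\end{equation}

To bound $Q$ from above, put
$$
\Pi=\left\{\left(\frac{T-T'}4,\ \frac{T+T'}2\right)\ \Big|\
T,T'\in\D \text{ lie in the same block}\right\},
$$
and let $\Gamma$ consist of the curves $\gamma_{u,A}$ with $(u,A)\in\Pi$ and
$u\ne0$. Both $\Pi$ and $\Gamma$ have at most $N=\kappa s$ elements. Let $I$
be the number of incidences, that is, of pairs $(\pi,\gamma)\in\Pi\times\Gamma$
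with $\pi\in\gamma$.

Consider a pair $(q,q')$ counted by $Q$. Its arc is connected and meets no
separating circle, so $X,X'$ lie in a common block, and so do $Y,Y'$. In the
notation of (\ref{coords}), we thus have $\gamma_{u,A}\in\Gamma$ and
$(v,B)\in\Pi$, and these are incident by (\ref{curve}). The incidence determines
$X,X',Y,Y'$, and hence each of $q,q'$ up to reflection in the line $p_1p_2$.
Therefore $Q\le4I$, and (\ref{lower}) yields
\begin{equation}\label{nI}
n\le\frac{8\kappa^2}{s}+4I .
\end{equation}

Finally, let $k_\pi$ be the number of curves of $\Gamma$ through $\pi\in\Pi$.
By the Cauchy--Schwarz inequality,
$$
I^2\le N\sum_{\pi\in\Pi}k_\pi^2
=N\sum_{\gamma,\gamma'\in\Gamma}|\gamma\cap\gamma'\cap\Pi|
\le N\left(N^2+40N^2\right),
$$
because the terms with $\gamma=\gamma'$ contribute at most $N^2$, and
Proposition~\ref{forty} applies to the others. So $I\le7(\kappa s)^{3/2}$.
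Choosing $s=\lfloor\kappa^{1/5}\rfloor\ge\frac12\kappa^{1/5}$ in (\ref{nI}),
we get
$$
n\le\frac{8\kappa^2}{s}+28(\kappa s)^{3/2}\le44\,\kappa^{9/5}.
$$
This proves our main result.

\begin{theorem}\label{thm:main}
For any three noncollinear points and any $n$ further points in the plane, the
distances from the former to the latter take at least $(n/44)^{5/9}$ different
values. In particular, they take $\Omega(n^{6/11})$ different values.
\end{theorem}

\noindent{\bf Remark.}
Noncollinearity was used only to solve for $y$ in (\ref{xyr}). When $b=0$, the
last equation of (\ref{basic}) reads $a(u-v)=u$, and involves neither $A$ nor
$B$. All parameter pairs with the same $u$ then lead to the same line, and
Proposition~\ref{forty} has no analogue.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion}

Proposition~\ref{forty} takes the place of \cite[Proposition~2.1]{SS}. Both
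proofs exploit the fact that fixing $X$ and $X'$ confines $q$ and $q'$ to a
bounded region. In~\cite{SS} boundedness supplies an extremal point on each
irreducible component, whereas here it appears as the sign of $g(v)$ for
large $v$.

The exponent $5/9$ is smaller than the exponent $7/12$ of~\cite{SZ}, but the
loss lies entirely in the final estimate for $I$. Fox, Pach, Sheffer, Suk, and
Zahl~\cite[Theorem~1.1]{FPSSZ} proved a bound that includes the following
statement. If a bipartite graph between two sets of at most $N$ points of
$\reals^2$ is defined by the vanishing of a real polynomial of degree at most
$t$ in the four coordinates, and contains no $K_{k,k}$, then it has
$O_{t,k}(N^{4/3})$ edges. After multiplication by $r^2$, equation (\ref{curve})
is a polynomial equation of degree at most $6$ in $u,A,v,B$, and our incidence
graph contains no $K_{41,41}$ by Proposition~\ref{forty}. Hence (\ref{nI}) gives
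$n=O(\kappa^2/s+(\kappa s)^{4/3})$, and the choice
$s=\lfloor\kappa^{2/7}\rfloor$ yields $\kappa=\Omega(n^{7/12})$. Thus the bound
of Solymosi and Zahl follows from Section~\ref{sec:main} and one standard
incidence theorem, without the algebraic machinery of~\cite{RSZ}. It would be
interesting to know whether the explicit form (\ref{curve}) of the curves can be
used to go beyond $7/12$.

\end{document}
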